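\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}
\newcommand{\quart}{\tfrac14}

\title{Dual Conformal Symmetry of $\mathcal N=6$ Chern-Simons Theory\\
on its Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the dual conformal symmetry of ABJM theory persists at every
point of its moduli space. For any number of particles and arbitrary scalar
expectation values, the color-ordered tree superamplitudes are annihilated by
explicit dual conformal boosts. These act on the expectation values as well as
on the momenta, and close into $so(3,2)$. The proof uses light-cone gauge, where
one component of the boost annihilates each tree diagram off shell. We also show
that planar generalized cuts are covariant at every loop order, including those
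of the Higgs-regulated theory.
\end{abstract}

\section{Introduction}

Planar amplitudes of $\mathcal N=4$ super Yang-Mills theory are covariant under
conformal transformations of the dual points $x_i$, defined by
$p_i=x_i-x_{i+1}$ \cite{DHKS}. This symmetry outlives ordinary conformal
symmetry. On the Coulomb branch it acts on the masses too, which play the role
of the radial coordinate of a dual anti-de Sitter space \cite{AHPS}. At tree
level this follows by dimensional reduction from the dual conformal symmetry of
super Yang-Mills theory in six or ten dimensions \cite{DH,CHOC}.

The $\mathcal N=6$ Chern-Simons theory of Aharony, Bergman, Jafferis and
Maldacena (ABJM) \cite{ABJM} has a similar structure at the origin of its moduli
space. Bargheer, Loebbert and Meneghelli found Yangian symmetry at four and six
points \cite{BLM}. Huang and Lipstein constructed the dual $OSp(6|4)$ generators
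and established dual superconformal symmetry for these two amplitudes \cite{HL}.
Gang, Huang, Koh, Lee and Lipstein then used on-shell recursion to extend the
symmetry to all massless tree amplitudes and to the cut-constructible part of
the loop amplitudes \cite{GHKLL}. The Grassmannian and amplituhedron
formulations \cite{Lee,HHK} also describe the massless theory.

Much less is known in the other vacua. Their spectrum was computed in \cite{BT}.
Caron-Huot and Huang noted its resemblance to the Yang-Mills spectrum, suggested
that dual conformal symmetry should carry over, and used the Higgs mechanism as
an infrared regulator \cite{CHH}. Bianchi confirmed this expectation for a
six-scalar one-loop amplitude, with all expectation values (vevs) in one flavor
direction \cite{Bianchi}. He also pointed out that a test with external fermions
would require the superamplitude and generators acting on it. The arguments used
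in Yang-Mills theory are not available here: ABJM theory is not the reduction of
a known higher-dimensional gauge theory, and attempts at fermionic T-duality of
$AdS_4\times CP^3$ have met obstructions \cite{Tdual}.

In this paper we construct the generators and prove that
\begin{equation}\label{main}
K^{\alpha\beta}A_n(x_1,v_1;\dots;x_n,v_n)=0
\qquad\text{for all }n\geq3\text{ and all }v_1,\dots,v_n\in\mathbb C^4 .
\end{equation}
Here $A_n$ is the color-ordered tree superamplitude, and $v_i$ is the vev of the
color index running between legs $i-1$ and $i$. The vevs need not be parallel,
and the external states may be massive scalars, fermions or vector bosons. The
operators $K^{\alpha\beta}$ are given in eq.~\eqref{Kall}. Together with dual
translations, Lorentz transformations and the dilatation, they generate
$so(3,2)$. For $v_i=0$, eq.~\eqref{main} reduces to the tree-level result of
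\cite{HL,GHKLL}.

We do not assume the massless result. The published results that we use are the
action and its supersymmetry transformations \cite{BLS}, the closure of these
transformations \cite{BL}, and the massless four-point amplitude \cite{BLM}. The
main observation is that $K^{++}$ annihilates each off-shell vertex of the
light-cone gauge action. Off shell, a leg can be taken to zero momentum and
replaced by a vev, and we show that the invariance survives this operation.

Several ingredients have precedents. Planar light-cone diagrams were written in
dual momenta in \cite{Thorn}, and a light-cone action for a superconformal
Chern-Simons theory was derived in \cite{Nilsson}. The MHV rules of
$\mathcal N=4$ super Yang-Mills are dual superconformal up to the choice of a
reference twistor \cite{BMS}. Yangian symmetry of the ABJM action was shown in
\cite{BGR}, and Ward identities for correlators of planar gauge theories were
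studied in \cite{BG}. As far as we know, these have not been turned into Ward
identities for amplitudes in a Higgsed vacuum. Vevs were treated as soft scalars
in \cite{CEKS}, and massive level-one generators for Feynman integrals appear in
\cite{LMMM}.

The paper is organized as follows. Section 2 describes the amplitudes and their
light-cone Feynman rules. Section 3 extends the dual space by the vevs and
defines $K^{++}$. In section 4 we prove $K^{++}A_n=0$. In section 5 we obtain
the other two components and the algebra. Section 6 treats loop-level cuts, and
section 7 concludes. The appendices derive the Feynman rules and the algebraic
identities used in section 5.

\section{ABJM amplitudes on the moduli space}

\subsection{Vacua and states}

The theory has $U(N)\times U(N)$ gauge fields $A,\hat A$, four bifundamental
scalars $Z$ and four bifundamental fermions $\psi$. We normalize the fields as
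in \cite{BLS}, so that the level appears only in an overall factor $k/2\pi$,
which we suppress. The vacua are
\begin{equation}
\langle Z\rangle={\rm diag}(v_1,\dots,v_N),\qquad v_i\in\mathbb C^4,\qquad
\rho_i\equiv\bar v_i\cdot v_i .
\end{equation}
They preserve all twelve Poincar\'e supercharges. The states with color indices
$(i,j)$ have mass \cite{BT}
\begin{equation}\label{mass}
m_{ij}^2=(\rho_i+\rho_j)^2-4(\bar v_i\cdot v_j)(\bar v_j\cdot v_i).
\end{equation}
We rederive this formula in appendix A.

In a color-ordered amplitude, leg $i$ separates regions $i$ and $i+1$, with
$n+1\equiv1$. Region $i$ carries a dual point $x_i$ and a vev $v_i$. The Feynman
rules depend on a color index only through its vev, so we may regard
$v_1,\dots,v_n$ as independent variables, and set some of them equal afterwards.

Spinor indices take the values $\pm$. We write
\begin{equation}
(x_i^{++},x_i^{+-},x_i^{--})=(t_i,s_i,u_i),\qquad
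(p_i^{++},p_i^{+-},p_i^{--})=(\tau_i,\sigma_i,\nu_i),
\end{equation}
where $p_i=x_i-x_{i+1}$ and $x^2=s^2-tu$. We work with complex kinematics, in a
frame where the $t_i$ are distinct, and define
\begin{equation}
\ell_i=\sqrt{\tau_i},\qquad \mu_i=\sigma_i/\ell_i .
\end{equation}
For a massless on-shell leg, $(\ell_i,\mu_i)$ is the usual spinor
$\lambda_i^\alpha$. These variables also make sense for massive and off-shell
legs.

In the gauge $A^{++}=\hat A^{++}=0$, the independent fields are the scalar
fluctuations and the components $\psi^+/\ell$ of the fermions. For fixed color
indices they form a sixteen-dimensional graded space $E$. It consists of a
bosonic superfield $\Phi(\eta)$, built from $(Z,\psi)$, and a fermionic
superfield $\bar\Phi(\eta)$, built from $(\bar Z,\bar\psi)$. Here $\eta^A$,
$A=1,2,3$, are the Grassmann variables of \cite{BLM}. In this gauge the massive
vector bosons are described by the Goldstone components of the scalars. The
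operators
\begin{equation}
\gamma^{2A-1}=\frac1{\sqrt2}\Big(\eta^A+\frac{\partial}{\partial\eta^A}\Big),
\qquad
\gamma^{2A}=\frac1{i\sqrt2}\Big(\eta^A-\frac{\partial}{\partial\eta^A}\Big)
\end{equation}
act on $E$ and obey $\{\gamma^I,\gamma^J\}=\delta^{IJ}$, with $I,J=1,\dots,6$.
Operators $\gamma_i$ on different legs anticommute. The supercharges with spinor
index $+$ are
\begin{equation}\label{q}
q_i^I\equiv q_i^{+I}=\ell_i\gamma_i^I,\qquad q^I=\sum_iq_i^I,\qquad
q_i\cdot q_i=3\tau_i ,
\end{equation}
where a dot denotes the sum over $I$. The factor $3=\mathcal N/2$ will be
essential.

The superamplitude $A_n$ is a function with values in $E^{\otimes n}$. We strip
off the momentum delta function, but keep the fermionic ones. Away from the
origin $n$ can be odd, and $\Phi$ and $\bar\Phi$ need not alternate.

\subsection{Light-cone Feynman rules}

Define the extended distance
\begin{equation}
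X_{ij}^2=(x_i-x_j)^2+m_{ij}^2 .
\end{equation}
The mass shell is $X_{i,i+1}^2=0$. We need four properties of the color-ordered
Feynman rules, all derived in appendix A.

\begin{itemize}
\item[(R1)] The propagator between regions $i$ and $j$ is $\omega/X_{ij}^2$.
Here $\omega$ is a constant even pairing between the two ends $e,e'$ of the
line, with $\ell_{e'}=i\ell_e$. It satisfies $\omega\,(q_e^I+q_{e'}^I)=0$.

\item[(R2)] At the origin there are two vertices, $V_4$ and $V_6$. Neither
depends on the $u_i$. The vertex $V_4$ is homogeneous of degree one in the
$\mu_i$, and $V_6$ is independent of them. Each term is a polynomial in the
$\ell_i$ and $\mu_i$, possibly multiplied by factors
\begin{equation}\label{pair}
\frac{\ell_i^2-\ell_{i+1}^2}{\ell_i^2+\ell_{i+1}^2}\quad\text{(two scalars)},
\qquad
\frac{\ell_i\ell_{i+1}}{\ell_i^2+\ell_{i+1}^2}\quad\text{(two fermions)}.
\end{equation}
A term of $V_6$ may also contain one factor
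\begin{equation}\label{triple}
\frac{\ell_f\,\ell_g}{\ell_i^2+\ell_{i+1}^2+\ell_{i+2}^2},
\end{equation}
where $f$ is a fermion among legs $i,i+1,i+2$ and $g$ is a fermion among the
other three.

\item[(R3)] The vertices in a general vacuum have at least three legs. They are
obtained from $V_4$ and $V_6$ by replacing scalar legs with vevs in all possible
ways. A replaced leg has $\ell=\mu=0$, and the first factor in \eqref{pair} is
set to zero if both of its legs are replaced.

\item[(R4)] In every vacuum, each vertex is annihilated by $q^I$.
\end{itemize}

\section{The extended dual space}

We let a dual conformal boost act on a point $(x,v,\bar v)$ by the vector field
\begin{equation}\label{K0}
\begin{split}
K_0^{\alpha\beta}x^{\gamma\delta}
&=\half\big(x^{\alpha\gamma}x^{\beta\delta}+x^{\alpha\delta}x^{\beta\gamma}\big)
+\half\rho^2\big(\epsilon^{\alpha\gamma}\epsilon^{\beta\delta}
+\epsilon^{\alpha\delta}\epsilon^{\beta\gamma}\big),\\
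K_0^{\alpha\beta}v&=\half x^{\alpha\beta}v,\qquad
K_0^{\alpha\beta}\bar v=\half x^{\alpha\beta}\bar v .
\end{split}
\end{equation}
A sum over all regions is understood. These are Killing vectors of the $AdS_4$
metric $(dx^2+d\rho^2)/\rho^2$, and they leave the direction of $v$ fixed. The
component $K_0\equiv K_0^{++}$ acts as
\begin{equation}
K_0t=t^2,\qquad K_0s=ts,\qquad K_0u=s^2+\rho^2,\qquad K_0v=\half tv .
\end{equation}
Eq.~\eqref{mass} gives
$K_0m_{ij}^2=(t_i+t_j)m_{ij}^2+(t_i-t_j)(\rho_i^2-\rho_j^2)$. The last term
cancels against the $\rho^2$ terms in $K_0(x_i-x_j)^2$. By Lorentz covariance,
\begin{equation}\label{KX}
K_0^{\alpha\beta}X_{ij}^2=(x_i+x_j)^{\alpha\beta}X_{ij}^2 .
\end{equation}
In particular, $K_0^{\alpha\beta}$ is tangent to the mass shell.

On functions with values in $E^{\otimes n}$ we define
\begin{equation}\label{K}
K\equiv K^{++}=K_0+h+B,\qquad
h=\half\sum_{i=1}^nt_i-3t_1,\qquad
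B=-\half\sum_{i<k}q_i\cdot q_k .
\end{equation}
We call region 1 the base point. For $v_i=0$ this is the $++$ component of the
boost of \cite{HL}, up to terms proportional to the total supercharges. The term
$-3t_1$ is the weight of the momentum delta function that we have removed.

To compute commutators with $K$, introduce the operators
\begin{equation}
\theta_i^I=\half\Big(\sum_{k\geq i}q_k^I-\sum_{k<i}q_k^I\Big),\qquad
\theta_i-\theta_{i+1}=q_i,\qquad \theta_1=-\theta_{n+1}=\half q .
\end{equation}
A tilde will denote the midpoint of a leg:
$\tilde x_i=\half(x_i+x_{i+1})$ and
$\tilde\theta_i=\half(\theta_i+\theta_{i+1})$. The operator $\tilde\theta_i$
does not involve leg $i$, and the terms of $B$ that do involve it add up to
$\tilde\theta_i\cdot q_i$. Hence
\begin{equation}\label{basic}
[B,\gamma_i^I]=\ell_i\tilde\theta_i^I,\qquad
K_0\ell_i=\tilde t_i\ell_i,\qquad K_0\mu_i=\tilde s_i\ell_i .
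\end{equation}
Let $\pi_i^I=\mu_i\gamma_i^I$. At the origin this is the supercharge $q_i^{-I}$.
From \eqref{basic},
\begin{equation}\label{Kqi}
\begin{split}
[K,q_i]&=\tilde t_iq_i+\tau_i\tilde\theta_i=t_i\theta_i-t_{i+1}\theta_{i+1},\\
[K,\pi_i]&=\tilde s_iq_i+\sigma_i\tilde\theta_i=s_i\theta_i-s_{i+1}\theta_{i+1}.
\end{split}
\end{equation}
Sums of these expressions telescope, and we find
\begin{equation}\label{Ktheta}
[K,\theta_i]=t_i\theta_i,\qquad [K,q]=t_1q,\qquad
\Big[K,\sum_i\pi_i\Big]=s_1q .
\end{equation}

\section{Dual conformal symmetry of tree amplitudes}

We call a function $F$ supersymmetric if $q^IF=0$, and invariant if in addition
$KF=0$. We will show that every light-cone tree diagram is invariant, without
using the mass-shell conditions of its legs.

\subsection{Gluing rules}

The following three rules hold for supersymmetric functions. A region may occur
more than once in the cyclic sequence. It is then counted with multiplicity in
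$h$, but only once in $K_0$.

\paragraph{Change of base point.}
Move leg 1 to the end of the sequence. Then $h$ changes by $3\tau_1$, and $B$
changes by $q_1\cdot(q-q_1)$. By \eqref{q}, the latter equals $-3\tau_1$ on a
supersymmetric function. Thus $KF$ does not depend on the base point.

\paragraph{Product.}
Let $F$ and $G$ have the same base point, and order the legs of $FG$ with those
of $F$ first. Then $h=h_F+h_G+3t_1$ and $B=B_F+B_G-\half q_F\cdot q_G$, where
$q_F$ and $q_G$ are the total supercharges of the two factors. The last term
annihilates $FG$, so
\begin{equation}\label{product}
K(FG)=(KF)G+F(KG)+3t_1FG .
\end{equation}

\paragraph{Contraction.}
Let $e,e'$ be consecutive legs of $F$ separating the regions $a,b,a$, with the
base point not between them. Contract them with $\omega$. By (R1), $\omega F$ is
supersymmetric, and the terms of $B$ that link $e$ or $e'$ to a third leg cancel
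in pairs. The term that links $e$ to $e'$ gives
\begin{equation}
-\half\,\omega\,q_e\cdot q_{e'}=\half\,\omega\,q_{e'}\cdot q_e
=-\half\,\omega\,q_e\cdot q_e=-\tfrac32(t_a-t_b)\,\omega .
\end{equation}
Removing the two legs lowers $h$ by $\half(t_a+t_b)$. Therefore
\begin{equation}\label{contract}
K(\omega F)=\omega(KF)+\big[(t_a+t_b)-3t_b\big]\,\omega F .
\end{equation}

Now join two invariant functions $F$ and $G$ by a propagator that separates
regions $1$ and $a$. Choose region 1 as the base point of both, so that the line
is the last leg of $F$ and the first leg of $G$. Then \eqref{product} and
\eqref{contract}, with $b=1$, give $K\,\omega(FG)=(t_1+t_a)\,\omega(FG)$. By
\eqref{KX} the denominator of the propagator cancels this weight:
\begin{equation}\label{glue}
K\,\frac{\omega(FG)}{X_{1a}^2}=0 .
\end{equation}
A tree diagram is therefore invariant if its vertices are.

\subsection{The quartic vertex}

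We begin at the origin. There the four-point amplitude is a constant multiple of
\cite{BLM}
\begin{equation}
A_4=\frac{\delta^6(Q)}{\langle21\rangle\langle14\rangle},\qquad
\delta^6(Q)=\prod_{A=1}^3Q^{+A}Q^{-A},\qquad
Q^{\alpha A}=\sum_i\lambda_i^\alpha\eta_i^A .
\end{equation}
Its covariance was found in \cite{HL}, and is quickly recovered in our notation.
Eq.~\eqref{Ktheta} gives $[K,Q^{+A}]=t_1Q^{+A}$ and $[K,Q^{-A}]=s_1Q^{+A}$.
Since $(Q^{+A})^2=0$ and $B$ annihilates functions independent of the $\eta_i$,
\begin{equation}
(K_0+B)\,\delta^6(Q)=3t_1\,\delta^6(Q).
\end{equation}
We also have $\langle21\rangle^2=-X_{13}^2$ and $\langle14\rangle^2=-X_{24}^2$,
so the denominator has weight $\half\sum_it_i$. Thus $KA_4=0$.

To go off shell, fix the $t_i$ and consider $n$ legs. Closure of the polygon
says that the vector $\ell\in\mathbb C^n$ is null and that $\mu$ lies in
$\ell^\perp$. The $u_i$ can be chosen to put all legs on shell precisely when
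\begin{equation}\label{cone}
\sum_i\mu_i^2=0 .
\end{equation}
This quadratic form has rank $n-2$ on $\ell^\perp$. For $n=4$ its zero set is a
union of two distinct hyperplanes in the space of the $s_i$. These are the two
branches of four-point kinematics. They are exchanged by
$(\lambda_1,\eta_1)\to-(\lambda_1,\eta_1)$, and $KA_4=0$ on both.

On shell $V_4=A_4$, and $K_0$ is tangent to the mass shell. Hence $KV_4$
vanishes on both hyperplanes. By (R2), $KV_4$ is independent of the $u_i$ and is
a homogeneous linear function of the $s_i$. Such a function cannot vanish on two
distinct hyperplanes unless it is zero, so
\begin{equation}\label{KV4}
KV_4=0\qquad\text{off shell.}
\end{equation}

\subsection{The sextic vertex}

At the origin, $A_6$ is the sum of $V_6$ and of diagrams with two quartic
vertices. The latter are invariant by \eqref{glue} and \eqref{KV4}. Therefore
$KA_6=KV_6\equiv R$. By (R2), $R$ depends on the kinematics only through the
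$t_i$.

On shell, $A_6$ is annihilated by all Poincar\'e supercharges, that is, by $q^I$
and by $\sum_i\pi_i^I$. The last relation in \eqref{Ktheta} then gives
\begin{equation}\label{muR}
\sum_i\mu_i\gamma_i^I\,R=0
\end{equation}
for every $\mu\in\ell^\perp$ obeying \eqref{cone}. (This holds first away from
the poles of $A_6$, and then everywhere by continuity.) The form \eqref{cone}
has rank four, so there are two such vectors $\mu,\mu^*$ with
$\sum_i\mu_i\mu_i^*\neq0$. Since $R$ does not depend on $\mu$, both of the
corresponding operators annihilate it. So does their anticommutator, which for
fixed $I$ is the nonzero number $\sum_i\mu_i\mu_i^*$. Hence
\begin{equation}\label{KV6}
KV_6=0\qquad\text{off shell.}
\end{equation}

\subsection{Vertices with vevs}

Let $V$ be $V_4$ or $V_6$. Call the legs that are to be replaced by vevs soft,
and the other $n\geq3$ legs hard. Suppose that $r_i$ soft legs lie in region $i$
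of the hard polygon, and let $V^{(r)}$ be the resulting vertex. It has degree
$r_i$ in $(v_i,\bar v_i)$. Different choices of $r$ give different degrees, so
by (R4) each $V^{(r)}$ is supersymmetric on its own. We may therefore choose its
base point freely.

There are at most three soft legs, so at most one $r_i$ exceeds one. Choose the
base point so that $r_1$ is the largest. Number the legs of $V$ so that the soft
legs in this region form the set $C=\{1,\dots,r_1\}$, and write
\begin{equation}
\ell_b=\varepsilon\,c_b\quad(b\in C),\qquad c_1=1 .
\end{equation}
As local coordinates for the kinematics of $V$ we use $\varepsilon$, the $c_b$
with $b>1$, the $\ell_b$ of the other soft legs, and the $\mu_b$ of all soft
legs. We complete them by the values of $(t,s)$ at one corner in each of the $n$
groups of corners joined by soft legs. Let $S$ be the locus
\begin{equation}
S:\qquad\varepsilon=0,\qquad c_b=1\ \ (b\in C),\qquad
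\ell_b=\mu_b=0\ \ (b\text{ soft}).
\end{equation}
The first factor in \eqref{pair} vanishes for two soft legs when $c_b=1$. So by
(R3), $V^{(r)}$ is obtained by contracting the soft legs of $V$ with the vevs
and restricting to $S$. We now apply the same two operations to the equation
$KV=0$.

First consider the singularities of $V$. Because there are at least three hard
legs, a denominator in \eqref{pair} vanishes on $S$ only if both of its legs are
soft. Both then lie in $C$, and the factor is a regular function of the $c_b$.
The denominator in \eqref{triple} vanishes on $S$ only if one of the two triples
is $C$. It is then of order $\varepsilon^2$, and is accompanied by the factor
$\ell_f=O(\varepsilon)$ of a fermion in $C$. Thus $V$ is regular along $S$ if
$r_1\leq2$. If $r_1=3$, it has at most a simple pole in $\varepsilon$, and the
components with only scalars in $C$ are regular.

Next consider $K_0$. By \eqref{basic},
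\begin{equation}
K_0\varepsilon=\tilde t_1\varepsilon,\qquad
K_0c_b=(\tilde t_b-\tilde t_1)c_b=O(\varepsilon^2),\qquad
K_0\ell_b=\tilde t_b\ell_b,\qquad K_0\mu_b=\tilde s_b\ell_b .
\end{equation}
So $K_0$ is regular in our coordinates and tangent to $S$. On $S$ it acts on the
$t_i$ and $s_i$ of the hard polygon in the standard way.

Now consider $B$. The terms that involve $C$ are
\begin{equation}
-\half\sum_{b<b'\leq r_1}q_b\cdot q_{b'}-\half\,q_C\cdot(q-q_C),\qquad
q_C=\sum_{b\in C}q_b .
\end{equation}
Since $qV=0$, they act on $V$ as an operator of order $\varepsilon^2$. They give
zero on $S$, even when $V$ has a pole. If there are other soft legs, then
$r_1\leq2$ and $V$ is regular. The terms of $B$ that involve such a leg $b$ are
proportional to $\ell_b$, so they also give zero. Only the operator $B$ of the
hard legs remains.

Finally, on $S$ the function $h$ of $V$ exceeds that of the hard polygon by
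$\half\sum_ir_it_i$. This is exactly what $K_0$ produces when it acts on the
vevs in $V^{(r)}$. The equation $KV=0$ therefore becomes
\begin{equation}\label{KVr}
KV^{(r)}=0 .
\end{equation}
This step explains the weight $\half$ of $v$ in \eqref{K0}: each vev inherits
the weight of the corner that it removes.

\subsection{General amplitudes}

By \eqref{KV4}, \eqref{KV6} and \eqref{KVr}, all vertices are invariant in every
vacuum. By \eqref{glue} and induction on the number of propagators, so is every
color-ordered tree diagram. We sum the diagrams and restrict to the mass shell,
to which $K_0$ is tangent. The result is
\begin{equation}\label{KA}
K^{++}A_n=0\qquad\text{for all }n\geq3\text{ and all vevs.}
\end{equation}

\section{The dual conformal generators and their algebra}

At the origin, $K^{++}$ is manifestly a component of a Lorentz vector. For
massive states this needs proof, because $K_0$ changes the vevs, and the action
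of the Lorentz group on $E$ depends on them. In this section all operators act
on functions on the mass shell.

\subsection{The other two boosts}

The Lorentz generators, which annihilate $A_n$, are
\begin{equation}\label{Lor}
\begin{gathered}
L_+=\sum_i\big(t_i\partial_{s_i}+2s_i\partial_{u_i}\big),\qquad
L_0=\sum_i\big(t_i\partial_{t_i}-u_i\partial_{u_i}\big),\\
L_-=Y+\sum_i\frac{W_i}{\tau_i},\qquad
Y=\sum_i\big(2s_i\partial_{t_i}+u_i\partial_{s_i}\big).
\end{gathered}
\end{equation}
The matrix $W_i$ acts on leg $i$ and equals $2i$ times its mass times its spin.
It is a homogeneous quadratic polynomial in the vevs of the two adjacent regions
(appendix B). The remaining supercharges complete $q_i^+$ to a Lorentz doublet:
\begin{equation}\label{qminus}
q_i^{-I}=[L_-,q_i^{+I}]=\pi_i^I+\frac{[W_i,\gamma_i^I]}{\ell_i},\qquad
[L_-,q_i^{-I}]=0 .
\end{equation}

Let $d_i=v_i\cdot\partial_{v_i}+\bar v_i\cdot\partial_{\bar v_i}$. For a
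quantity $f$ attached to leg $i$, define
\begin{equation}
f'=\quart(d_i-d_{i+1})f .
\end{equation}
For example, $(m^2)'=\rho_i^2-\rho_{i+1}^2$. Omitting the label of the leg, we
obtain from \eqref{K0}
\begin{equation}\label{KW}
\begin{gathered}
K_0^{\alpha\beta}W=\tilde x^{\alpha\beta}W+p^{\alpha\beta}W',\\
K_0^{++}\tau=2\tilde t\tau,\qquad
K_0^{+-}\tau=\tilde t\sigma+\tilde s\tau,\qquad
K_0^{--}\tau=2\tilde s\sigma+(m^2)' .
\end{gathered}
\end{equation}
Now set $K^{+-}=\half[L_-,K^{++}]$ and $K^{--}=[L_-,K^{+-}]$. The vector fields
$K_0^{\alpha\beta}$ obey the same relations with $Y$ in place of $L_-$. Using
\eqref{qminus} and \eqref{KW}, we find
\begin{equation}\label{Kall}
K^{\alpha\beta}=K_0^{\alpha\beta}+\half\sum_ix_i^{\alpha\beta}-3x_1^{\alpha\beta}
-\quart\sum_{i<k}\big(q_i^\alpha\cdot q_k^\beta+q_i^\beta\cdot q_k^\alpha\big)
+\sum_iT_i^{\alpha\beta},
\end{equation}
where the single-leg matrices are
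\begin{equation}
T^{++}=0,\qquad
T^{+-}=\frac{\tilde t\,W-\tau W'}{2\tau},\qquad
T^{--}=\frac{\tilde s\,W-\sigma W'-\half[W,W']}{\tau}.
\end{equation}
Both $L_-$ and $K^{++}$ annihilate $A_n$, so all three operators \eqref{Kall}
do. This proves \eqref{main}.

It remains to check that they form a vector. The relations $[L_+,K^{++}]=0$ and
$[L_0,K^{++}]=K^{++}$ are immediate from \eqref{K}, so we only need
$[L_-,K^{--}]=0$. This commutator is a sum over legs of three terms:
\begin{equation}
\begin{split}
YT^{--}&=\frac{\tilde uW-\nu W'}{\tau}-\frac{2\sigma}{\tau}\,T^{--},\\
-K_0^{--}\frac W\tau&=-\frac{\tilde uW+\nu W'}{\tau}
+\frac{2\tilde s\sigma+(m^2)'}{\tau^2}\,W,\\
\Big[\frac W\tau,T^{--}\Big]&=-\frac{\sigma[W,W']+\half[W,[W,W']]}{\tau^2}.
\end{split}
\end{equation}
With $\tau\nu-\sigma^2=m^2$, their sum is
\begin{equation}
\frac1{2\tau^2}\Big(2(m^2)'\,W-4m^2W'-[W,[W,W']]\Big).
\end{equation}
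This vanishes by the identity \eqref{spinid} of appendix B.

\subsection{Closure}

In appendix C we show that
\begin{equation}\label{KK}
[K^{++},K^{+-}]=0 .
\end{equation}
The antisymmetric square of the vector representation is irreducible, so all the
$K^{\alpha\beta}$ commute. The dual translations and the dilatation are
\begin{equation}
P_{\alpha\beta}=\sum_i\frac{\partial}{\partial x_i^{\alpha\beta}},\qquad
D=\sum_i\big(t_i\partial_{t_i}+s_i\partial_{s_i}+u_i\partial_{u_i}
+\half d_i\big)+\frac n2-3 .
\end{equation}
Both annihilate $A_n$, the second by dimensional analysis. Their commutators
with each other and with the Lorentz generators are the usual ones, and
$[D,K^{\alpha\beta}]=K^{\alpha\beta}$ by homogeneity. From \eqref{K},
\begin{equation}
[P_{++},K^{++}]=D+L_0 .
\end{equation}
The Killing vectors of $AdS_4$ obey the same relation. Here $P_{++}$ is a
lowest-weight vector of the Lorentz algebra and $K^{++}$ is a highest-weight
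vector, so $P_{++}\otimes K^{++}$ generates the tensor product of the two
triplets. Lorentz covariance then fixes all commutators $[P,K]$ to be those of
the Killing vectors. Thus $P,L,D,K$ generate $so(3,2)$.

At the origin $W_i=0$, and \eqref{Kall} becomes the boost of \cite{HL}. Its
commutators with the ordinary special supersymmetry then give the other
nontrivial generators of the dual $OSp(6|4)$, as shown there. The special
supersymmetry is spontaneously broken by the vevs, and we make no claim about
those generators away from the origin.

\section{Consequences for loop-level amplitudes}

Let $\Gamma$ be a connected graph drawn in a disk, with $n$ legs ending on the
boundary. We assume that each vertex has at least three legs and that the
regions around it are distinct. Assign a point $(x_a,v_a)$ to every region,
including the internal ones, and let $K_0$ and the Lorentz vector fields act on
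all of them. Place an invariant function at each vertex, and contract along the
internal lines with $\omega$. We claim that the result $C_\Gamma$ satisfies
\begin{equation}\label{cutplus}
\Big(K+3\sum_{a\ {\rm internal}}t_a-\sum_{(ab)}(t_a+t_b)\Big)C_\Gamma=0 ,
\end{equation}
where the last sum runs over the internal lines, labeled by the regions they
separate.

To prove this, first join the vertices along a spanning tree of $\Gamma$. As in
section 4.1, each line of the tree contributes the weight $t_a+t_b$. Now put the
base point next to an external leg. Each remaining line closes a cycle with the
tree, and this cycle encloses neither an external leg nor the base point. The
two ends of an innermost such line are therefore consecutive, and contracting
them closes off one internal region $b$. By \eqref{contract}, this contributes
$(t_a+t_b)-3t_b$. Repeating the step closes each internal region exactly once,
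which gives \eqref{cutplus}.

If the vertices are the light-cone vertices, then
$I_\Gamma=C_\Gamma/\prod_{(ab)}X_{ab}^2$ is an off-shell Feynman integrand.
By \eqref{KX} it is annihilated by $K+3\sum_{a\ {\rm internal}}t_a$.

If instead the vertices are tree amplitudes and all lines are on shell, then
$C_\Gamma$ is a generalized unitarity cut. On shell, $\omega$ is the sum over
physical states, so $C_\Gamma$ is Lorentz invariant. Commuting \eqref{cutplus}
with $L_-$ gives
\begin{equation}\label{cut}
\Big(K^{\alpha\beta}+3\sum_{a\ {\rm internal}}x_a^{\alpha\beta}
-\sum_{(ab)}(x_a+x_b)^{\alpha\beta}\Big)C_\Gamma=0 .
\end{equation}
This holds for any number of loops and any vevs, wherever the tree amplitudes in
the cut are finite. The last sum is the weight of the cut propagators. Once
these are restored, each internal point has weight three.

In the Higgs regulator \cite{AHPS,CHH} the external regions have nonzero vevs,
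while the internal regions have $v_a=0$. This condition is preserved by
$K_0^{\alpha\beta}$. At such a point $K_0^{\alpha\beta}$ has divergence
$3x_a^{\alpha\beta}$, so weight three is what compensates the measure $d^3x_a$.
The cuts of the regulated theory thus have the covariance anticipated in
\cite{CHH} and tested in \cite{Bianchi}.

\section{Conclusions}

We have shown that all tree amplitudes of ABJM theory have dual conformal
symmetry throughout the moduli space, and that planar generalized cuts inherit
it. The squared length of the vev in each region is the radial coordinate of a
dual $AdS_4$. The argument requires neither a higher-dimensional parent theory
nor estimates at large complex momentum. The amount of supersymmetry enters
through the factor $3$ in \eqref{q}, which must match the dimension of spacetime
for the gluing rules to work.

Our loop-level statements concern cuts and individual light-cone integrands. A
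Ward identity for integrated amplitudes would also require control of tadpoles,
of corrections to external legs and of the ultraviolet regulator, which we have
not attempted. It is also open whether the dual generators that involve the
broken special supersymmetry have a counterpart on the moduli space, for
instance as soft theorems.

\appendix

\section{The light-cone action}

\paragraph{Vertices.}
The action \cite{BLS} consists of the two Chern-Simons terms, minimally coupled
kinetic terms, Yukawa terms $ZZ\psi\psi$ without derivatives, and a sextic
potential. All are single traces. In schematic formulas, marked by $\sim$, we
omit constant coefficients, flavor tensors, hats, most bars, and the order of the
factors.

In the gauge $A^{++}=\hat A^{++}=0$, the cubic Chern-Simons terms vanish and the
quadratic ones reduce to $A^{--}\partial^{++}A^{+-}$. The whole action is linear
in $A^{--}$. The component $\psi^-$ has kinetic operator $\partial^{++}$. The
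Yukawa terms, being Lorentz scalars, pair it only with $\psi^+$. The equations
of $A^{--}$ and $\psi^-$ give
\begin{equation}\label{aux}
\begin{gathered}
A^{+-}\sim\frac1{\partial^{++}}
\big(Z\,\partial^{++}\bar Z-\partial^{++}Z\,\bar Z+\psi^+\bar\psi^+\big),\\
\psi^-=\frac1{\partial^{++}}\big(\partial^{+-}\psi^++\Xi\big),\qquad
\Xi\sim A^{+-}\psi^++ZZ\psi^+ .
\end{gathered}
\end{equation}
In a tree diagram, $\partial^{++}$ is proportional to $t_i-t_j$ for two distinct
regions, so it is invertible. For the same reason, the field equation of
$A^{++}$ follows from the others by the Noether identity. The reduced action
thus gives the tree amplitudes of the full theory. Its interactions are
\begin{equation}
\mathcal L_4\sim A^{+-}Z\,\partial^{+-}Z
+\Big(\frac{\partial^{+-}}{\partial^{++}}\psi^+\Big)\Xi,\qquad
\mathcal L_6\sim(A^{+-}Z)^2+\Xi\frac1{\partial^{++}}\Xi+Z^6 .
\end{equation}
In our normalization each $\psi^+$ supplies a factor $\ell$. Then $A^{+-}$ gives
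the factors \eqref{pair}, and $\Xi(\partial^{++})^{-1}\Xi$ gives \eqref{triple}.
The derivative $\partial^{+-}Z$ gives $\ell\mu$, and
$(\partial^{+-}/\partial^{++})\psi^+$ gives $\mu$. This is (R2).

The same elimination applies after the shift $Z=\langle Z\rangle+\phi$. The
sources in \eqref{aux} vanish in the vacuum, so $A^{+-}$ and $\psi^-$ contain no
term made of vevs alone. This is (R3).

\paragraph{Supersymmetry.}
The transformations have the form \cite{BLS}
\begin{equation}
\delta Z\sim\xi_\alpha\psi^\alpha,\qquad
\delta\psi^\alpha\sim\xi_\beta D^{\alpha\beta}Z+\xi^\alpha Z^3,\qquad
\delta A^{\alpha\beta}\sim\xi^{(\alpha}\psi^{\beta)}Z ,
\end{equation}
and the cubic term vanishes on diagonal matrices. The six transformations with
$\xi^+=0$ preserve the gauge condition. They act on the independent fields by
$\delta\phi\sim\xi_+\psi^+$ and $\delta\psi^+\sim\xi_+\partial^{++}\phi$. This
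action is linear and independent of the vevs, so it coincides with the free
action \eqref{q}. The other fields were eliminated by their own equations, so
the reduced action is invariant, order by order in the fluctuations. This gives
(R4). Applied to the free kinetic term, whose inverse defines $\omega$, it gives
$\omega(q_e+q_{e'})=0$.

\paragraph{Propagator.}
Fix the color indices $(i,j)$ and take generic vevs. Collect the fluctuations of
$Z$ and $\bar Z$ in a vector $\phi\in\mathbb C^8$. A gauge transformation shifts
$\phi$ by a multiple of $G(\Lambda,\hat\Lambda)^T$, where
\begin{equation}\label{G}
G=\begin{pmatrix}v_j&-v_i\\-\bar v_i&\bar v_j\end{pmatrix},\qquad
H=G^\dagger G=
\begin{pmatrix}\rho_i+\rho_j&-2\bar v_j\cdot v_i\\
-2\bar v_i\cdot v_j&\rho_i+\rho_j\end{pmatrix}.
\end{equation}
Let $\kappa={\rm diag}(1,-1)$ record the signs of the two Chern-Simons terms.
With $m^2$ given by \eqref{mass},
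\begin{equation}\label{H}
H\kappa H=m^2\kappa,\qquad \{\kappa,H\}=2(\rho_i+\rho_j)\kappa .
\end{equation}
For $\phi=0$, the linearized equations say that the curl of $(A,\hat A)^T$
equals $\kappa H(A,\hat A)^T$, up to an overall sign. The eigenvalues of
$\kappa H$ are $\pm m$, so there are two vector states, of mass $m$ and spin
$\pm1$. In light-cone gauge they span the image of $G$. The six scalars with
$G^\dagger\phi=0$ do not mix with the gauge fields and have spin zero.

The interactions contain no $\partial^{--}$ and at most one $\partial^{+-}$. The
inverse propagator is therefore
$\omega^{-1}(\sigma^2-\tau\nu+\sigma U_1+U_0)$, for matrices $U_0,U_1$
independent of $\sigma$ and $\nu$. The Lorentz generator $L_+$ preserves the
gauge condition and acts trivially on $E$. It acts on momenta by
$\delta\sigma=\tau$ and $\delta\nu=2\sigma$, which forces $U_1=0$. The matrix
$U_0$ preserves statistics and commutes with the $\gamma^I$, so it is a number
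on $\Phi$ and a number on $\bar\Phi$. It equals $m^2$ on the columns of $G$,
which have nonzero components in both multiplets. Hence $U_0=m^2$. Since $U_0$
is polynomial in the vevs, this holds for all vevs, and (R1) follows.

\section{The spin matrix}

The generators $L_+$ and $L_0$ preserve the gauge condition and act trivially on
$\phi$ and $\psi^+/\ell$. The generator $L_-$ shifts $A^{++}$ by a multiple of
$A^{+-}$, so it must be accompanied by a gauge transformation with parameter
proportional to $A^{+-}/\tau$. It also shifts $\psi^+$ by $\psi^-$. Now linearize
\eqref{aux}. The gauge fields $(A^{+-},\hat A^{+-})^T$ are proportional to
$\kappa G^\dagger\phi$. In $\psi^-$, the term $(\sigma/\tau)\psi^+$ is absorbed
by the variation of $\ell$, and what remains is proportional to the Yukawa mass
matrix divided by $\tau$. This gives \eqref{Lor}, with $W$ an even matrix that
is homogeneous and quadratic in the vevs.

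In the rest frame, where $\sigma=0$ and $\tau=\nu=m$, the generator $L_--L_+$ is
a rotation with eigenvalues $\pm i$ on spinors. It acts on $E$ as $W/m$. Thus
$W=2im\Sigma$, where $\Sigma$ is the spin. On fermions $\Sigma^2=\quart$. On
bosons $\Sigma=G\kappa G^\dagger/m$, up to an overall sign and a transposition
that play no role below. We derive two properties of $W$ for generic vevs. Both
are polynomial identities, so they hold for all vevs.

\paragraph{Variation of the spin.}
The first property is
\begin{equation}\label{spinid}
[W,[W,W']]+4m^2W'=2(m^2)'\,W .
\end{equation}
Substituting $W=2im\Sigma$ turns this into $[\Sigma,[\Sigma,\Sigma']]=\Sigma'$.
In other words, $\Sigma'$ must connect only states whose spins differ by one.
The matrix $\Sigma$ is diagonalizable with constant eigenvalues, so $\Sigma'$
has no matrix elements between states of equal spin. It also preserves
statistics. We only have to exclude a matrix element between spins $+1$ and
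$-1$.

These two states span the image of $G$. With $j=i+1$, eq.~\eqref{G} gives
\begin{equation}
G'=-\frac14\begin{pmatrix}v_j&v_i\\\bar v_i&\bar v_j\end{pmatrix},\qquad
G^\dagger G'=G'^\dagger G=\quart(\rho_i-\rho_j)\,{\bf 1}.
\end{equation}
Using \eqref{H}, we obtain
\begin{equation}
G^\dagger(G\kappa G^\dagger)G=m^2\kappa,\qquad
G^\dagger(G\kappa G^\dagger)'G=\quart(\rho_i-\rho_j)\{\kappa,H\}=mm'\kappa .
\end{equation}
Hence $G^\dagger\Sigma'G=0$. Since $\Sigma$ is Hermitian on the bosons, this
says that $\Sigma'$ has no matrix elements between vector states. This proves
\eqref{spinid}.

\paragraph{Clifford decomposition.}
Two supersymmetry transformations close into a translation and a gauge
transformation. The parameters of the latter are the same $SU(4)$ generator
contracted with $Z\bar Z$ and with $\bar ZZ$ \cite{BL}. In the vacuum the two
parameters are equal diagonal matrices. Their entries $z_i^{IJ}=-z_i^{JI}$ are
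bilinear in $v_i$ and $\bar v_i$. On a leg with indices $(i,j)$ we thus have
$\{q^{+I},q^{-J}\}=\sigma\delta^{IJ}+(z_i-z_j)^{IJ}$. By \eqref{qminus} this
means
\begin{equation}\label{central}
\{\gamma^I,M^J\}=(z_i-z_j)^{IJ},\qquad M^J\equiv[W,\gamma^J].
\end{equation}

Every matrix on $E$ is a sum of antisymmetrized products of the $\gamma^I$, with
coefficients that graded-commute with all $\gamma^I$. Even coefficients preserve
the two multiplets, and odd ones exchange them. A graded commutator with
$\gamma^I$ differentiates this expansion with respect to $\gamma^I$. Write
$z(a,b)=z^{IJ}a^Ib^J$. Then \eqref{central} implies
\begin{equation}\label{decomp}
W=W_{(0)}+W_{(1)}+W_{(2)},\qquad W_{(1)}=\gamma^I\chi^I,\qquad
W_{(2)}=\half(z_i-z_j)(\gamma,\gamma),
\end{equation}
where $W_{(0)}$ is an even coefficient and the $\chi^I$ are odd ones.

A constant gauge transformation in the second $U(N)$ flips the sign of
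$(v_i,\bar v_i)$ and of one of the two multiplets. Matrix elements that exchange
the multiplets are therefore odd in $(v_i,\bar v_i)$, and the others are even.
So $W_{(1)}$ has degree one in each of the two regions, while each term of
$W_{(0)}$ and $W_{(2)}$ has degree two in a single region. This gives the second
property:
\begin{equation}\label{degrees}
W_{(1)}'=0,\qquad W_{(0)}''=\quart W_{(0)},\qquad
W_{(2)}'=\quart(z_i+z_j)(\gamma,\gamma),\qquad W_{(2)}''=\quart W_{(2)} .
\end{equation}

\section{The commutator of two boosts}

Eq.~\eqref{KK} is equivalent to $[K,[K,L_-]]=0$. We treat the two parts of
$L_-$ separately. We will use \eqref{Kqi} and the following consequences of
\eqref{Ktheta} and \eqref{q}:
\begin{equation}
[K,\tilde\theta_i]=\tilde t_i\tilde\theta_i+\quart\tau_iq_i,\qquad
\tilde\theta_i\cdot\tilde\theta_i=\tfrac34\sum_{k\neq i}\tau_k=-\tfrac34\tau_i .
\end{equation}

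\paragraph{The vector field.}
Let $h^{+-}=\half\sum_is_i-3s_1$. Since $Y\ell_i=\mu_i$,
\begin{equation}
[Y,K]=2K_0^{+-}+2h^{+-}+\sum_i\tilde\theta_i\cdot\pi_i .
\end{equation}
We have $[K_0,K_0^{+-}]=0$ and $K_0h^{+-}=K_0^{+-}h$. Also
$2K_0^{+-}\ell_i=\tilde t_i\mu_i+\tilde s_i\ell_i$, which determines
$K_0^{+-}B$. It follows that
\begin{equation}
\begin{split}
[K,[Y,K]]&=\sum_i\Big([K,\tilde\theta_i\cdot\pi_i]
-\tilde\theta_i\cdot(\tilde t_i\pi_i+\tilde s_iq_i)\Big)\\
&=\sum_i\Big(\quart\tau_i\,q_i\cdot\pi_i
+\sigma_i\,\tilde\theta_i\cdot\tilde\theta_i\Big)=0 ,
\end{split}
\end{equation}
because $q_i\cdot\pi_i=3\sigma_i$.

\paragraph{The spin term.}
Consider leg $i$, put $j=i+1$, and omit the label of the leg where possible.
Since $[B,W]=-\ell\,\tilde\theta\cdot M$, eq.~\eqref{KW} gives
\begin{equation}
\Big[K,\frac W\tau\Big]=W'-\frac{\tilde t\,W}{\tau}
-\frac{\tilde\theta\cdot M}{\ell}.
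\end{equation}
Now use $K_0\tilde t=\tilde t^{\,2}+\quart\tau^2$ and
$[B,M^I]=\ell\,\tilde\theta^J\{\gamma^J,M^I\}$, together with \eqref{central}.
The commutators of $K$ with the three terms are
\begin{equation}
\begin{split}
[K,W']&=\tilde t\,W'+\tau W''-\ell\,\tilde\theta\cdot M',\\
-\Big[K,\frac{\tilde t\,W}{\tau}\Big]
&=-\quart\tau W-\tilde t\,W'+\frac{\tilde t\,\tilde\theta\cdot M}{\ell},\\
-\Big[K,\frac{\tilde\theta\cdot M}{\ell}\Big]
&=-\frac{\tilde t\,\tilde\theta\cdot M}{\ell}-\quart\tau\,\gamma\cdot M
-\ell\,\tilde\theta\cdot M'+(z_i-z_j)(\tilde\theta,\tilde\theta).
\end{split}
\end{equation}
Their sum is
\begin{equation}\label{sum3}
\tau\big(W''-\quart W-\quart\gamma\cdot M\big)-2\ell\,\tilde\theta\cdot M'
+(z_i-z_j)(\tilde\theta,\tilde\theta).
\end{equation}
From \eqref{decomp}, $\gamma\cdot M=-W_{(1)}-2W_{(2)}$. By \eqref{degrees}, the
first term of \eqref{sum3} is then
$\half\tau W_{(2)}=\quart(z_i-z_j)(q_i,q_i)$, and the second is
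$(z_i+z_j)(\tilde\theta,q_i)$. Since $\theta_i=\tilde\theta+\half q_i$ and
$\theta_{i+1}=\tilde\theta-\half q_i$, we arrive at
\begin{equation}
\Big[K,\Big[K,\frac{W_i}{\tau_i}\Big]\Big]
=z_i(\theta_i,\theta_i)-z_{i+1}(\theta_{i+1},\theta_{i+1}).
\end{equation}
The sum over legs telescopes. It vanishes because $z_{n+1}=z_1$ and
$\theta_{n+1}=-\theta_1$. This completes the proof of \eqref{KK}.

\end{document}
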